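\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\m}{^{-1}}
\newcommand{\mlt}{\operatorname{Mlt}}
\newcommand{\inn}{\operatorname{Inn}}

\begin{document}

\title{Multiplication groups and congruence solvability\\ in Moufang loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dr\'apal and Vojt\v{e}chovsk\'y deduced from a deep theorem of Cs\"org\H{o} on the nucleus that every Moufang loop of odd order is congruence solvable. We give a short direct proof that does not involve the nucleus. Two Moufang identities turn the derived series of the multiplication group into a congruence solvable series of the loop. Apart from textbook facts, we use only the Feit--Thompson Theorem and the $Z^*$-Theorem for groups.

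The same method shows that every finite classically solvable Moufang loop is congruence solvable.
\end{abstract}

\maketitle

A loop is \emph{classically solvable} if it has a normal series whose factors are commutative groups. It is \emph{congruence solvable} if the series can be chosen so that the factors induce abelian congruences in the sense of Freese and McKenzie \cite{FM}. Glauberman \cite{GlaubermanII} proved that Moufang loops of odd order are classically solvable, and Dr\'apal and Vojt\v{e}chovsk\'y \cite[Theorem 5.3]{DV} strengthened the conclusion to congruence solvability. Their proof is an induction that rests on the Feit--Thompson Theorem, on the theory of abelian extensions of loops and, above all, on Cs\"org\H{o}'s theorem \cite{Csorgo} that a nontrivial Moufang loop of odd order has a nontrivial nucleus.

We give a simpler proof, cf.~Theorem \ref{Th:Odd}, in which the series is written down at once. If $G^{(i)}$ is the $i$th derived subgroup of the multiplication group of $Q$, we take
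\begin{displaymath}
    Q_i=\{x\in Q: L_x,R_x\in G^{(i)}\}.
\end{displaymath}
This works because in a Moufang loop the two translations by $xy$ are group words in the translations by $x$ and $y$. The condition that defines abelian congruences is therefore inherited by the loop from its multiplication group. Of the two deep results on groups that we quote, the Feit--Thompson Theorem is a special case of Theorem \ref{Th:Odd}, and the $Z^*$-Theorem is already behind Glauberman's weaker result. No theorem on loops of odd order is quoted.

The new step is Proposition \ref{Pr:Key}, with its consequence that a Moufang loop with a solvable multiplication group is congruence solvable, cf.~Theorem \ref{Th:Mlt}. For arbitrary finite loops this hypothesis gives classical solvability \cite{Vesanen} but not congruence solvability \cite[Example 9.3]{StaVoj}. The idea of expressing the Moufang product by a group word comes from the theory of groups with triality \cite{Doro,GlaubermanII}, although we will not need that theory. The closest earlier argument known to us is in \cite{DV3}, where an abelian congruence of a $3$-divisible Moufang loop is obtained from a commutative normal subgroup of the multiplication group that is invariant under triality. The other step of our proof, that the multiplication group has odd order, is due to Glauberman \cite{GlaubermanI,GlaubermanII}. We include a version of his argument.

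Section \ref{Sc:Background} fixes the terminology, and Sections \ref{Sc:Mlt} and \ref{Sc:Odd} contain the whole proof. Section \ref{Sc:Further} is a supplement. It settles the finite case of \cite[Problem 2.11]{DV}, cf.~Theorem \ref{Th:Finite}, and it gives a short proof of the result of \cite{DV} on divisible loops, cf.~Theorem \ref{Th:Divisible}.

\section{Background on Moufang loops and solvability}\label{Sc:Background}

\subsection{Moufang loops}

For a loop $Q$, write $L_x(y)=xy$ and $R_x(y)=yx$, and let $\mlt(Q)=\langle L_x,R_x:x\in Q\rangle$ be the \emph{multiplication group}. Mappings are composed from right to left. The loop is \emph{Moufang} if it satisfies the equivalent identities
\begin{displaymath}
    xy\cdot zx=x(yz\cdot x),\qquad x(y\cdot xz)=(xy\cdot x)z.
\end{displaymath}
Any two elements of a Moufang loop generate a group \cite[Chapter VII]{Bruck}. In particular,
\begin{equation}\label{Eq:Inverse}
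    L_{x\m}=L_x\m,\qquad R_{x\m}=R_x\m,\qquad JL_xJ=R_x\m,
\end{equation}
where $J$ is the inversion $x\mapsto x\m$, and the divisions are $x\backslash y=x\m y$ and $y/x=yx\m$.

As a function of $z$, the first Moufang identity says $L_{xy}R_x=L_xR_xL_y$. After renaming the variables it becomes $yz\cdot xy=y(zx\cdot y)$, which says $R_{xy}L_y=L_yR_yR_x$. Thus
\begin{equation}\label{Eq:Words}
    L_{xy}=L_xR_xL_yR_x\m,\qquad R_{xy}=L_yR_yR_xL_y\m.
\end{equation}
The second Moufang identity says
\begin{equation}\label{Eq:Bol}
    L_xL_yL_x=L_{xyx}.
\end{equation}

\subsection{Abelian congruences and solvability}

Let $\beta\le\alpha$ be congruences of a loop $Q$. Then $\alpha$ is \emph{abelian over} $\beta$ if
\begin{equation}\label{Eq:TC}
    t(a,u)\mathrel{\beta}t(a,v)\quad\Longrightarrow\quad t(b,u)\mathrel{\beta}t(b,v)
\end{equation}
for every loop term $t$ and all tuples $a,b,u,v$ over $Q$ such that $a\mathrel{\alpha}b$ and $u\mathrel{\alpha}v$ in each coordinate. This is the term condition of \cite[Chapter 3]{FM}. It says precisely that $\alpha/\beta$ is an abelian congruence of $Q/\beta$, that is, that the commutator $[\alpha/\beta,\alpha/\beta]$ is trivial.

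Denote the largest and the smallest congruence of $Q$ by $\top_Q$ and $\bot_Q$. The loop $Q$ is \emph{congruence solvable} if there are congruences
\begin{displaymath}
    \top_Q=\alpha_0\ge\alpha_1\ge\cdots\ge\alpha_n=\bot_Q,
\end{displaymath}
each abelian over the next. Replacing every $\alpha_i$ with its class $Q_i$ containing $1$, we recover the definition by normal subloops used in \cite[Definition 2.10]{DV}. If the factors $Q_i/Q_{i+1}$ are only required to be commutative groups, we get \emph{classical solvability}.

\subsection{Two theorems on finite groups}

Let $O(\Gamma)$ be the largest normal subgroup of odd order in a finite group $\Gamma$.

\begin{thm}[Feit and Thompson \cite{FeitThompson}]\label{Th:FT}
Groups of odd order are solvable.
\end{thm}

\begin{thm}[Glauberman's $Z^*$-Theorem \cite{GlaubermanZ}]\label{Th:Z}
If an involution $\tau$ of a finite group $\Gamma$ commutes with none of its conjugates other than itself, then $\tau O(\Gamma)$ is central in $\Gamma/O(\Gamma)$.
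\end{thm}

\section{Congruences obtained from the multiplication group}\label{Sc:Mlt}

We first recall the standard reason why abelian normal subgroups of groups satisfy the term condition.

\begin{lem}\label{Lm:Group}
Let $A$ be an abelian normal subgroup of a group $G$, let $w$ be a group word, and let $g,g',h,h'$ be tuples over $G$ with $g\equiv g'$ and $h\equiv h'$ modulo $A$. Then
\begin{displaymath}
    w(g,h)\m w(g,h')=w(g',h)\m w(g',h').
\end{displaymath}
\end{lem}
\begin{proof}
Put $d_w(g)=w(g,h)\m w(g,h')\in A$. If $w$ has length at most one, then $d_w(g)$ does not depend on $g$. If $w=pq$ with $p$ and $q$ shorter, then
\begin{displaymath}
    d_w(g)=q(g,h)\m\, d_p(g)\, q(g,h)\, d_q(g).
\end{displaymath}
Replace $g$ with $g'$. By induction, $d_p(g)$ and $d_q(g)$ do not change. The element $q(g,h)$ is multiplied on the left by an element of $A$, which commutes with $d_p(g)$. Hence $d_w(g')=d_w(g)$.
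\end{proof}

For a normal subgroup $N$ of $\mlt(Q)$, define an equivalence relation $\theta_N$ on $Q$ by
\begin{displaymath}
    x\mathrel{\theta_N}y\quad\Longleftrightarrow\quad L_xN=L_yN\ \text{ and }\ R_xN=R_yN.
\end{displaymath}

\begin{prop}\label{Pr:Key}
Let $Q$ be a Moufang loop and $N\unlhd\mlt(Q)$. Then $\theta_N$ is a congruence of $Q$, and it is abelian over $\theta_{N'}$, where $N'$ is the derived subgroup of $N$.
\end{prop}
\begin{proof}
Let $t$ be a loop term. By \eqref{Eq:Inverse}, \eqref{Eq:Words} and induction on $t$, both $L_{t(x_1,\dots,x_k)}$ and $R_{t(x_1,\dots,x_k)}$ are given by fixed group words in $L_{x_1},R_{x_1},\dots,L_{x_k},R_{x_k}$. Their cosets modulo $N$ thus depend only on the $\theta_N$-classes of $x_1,\dots,x_k$, so $\theta_N$ is a congruence. So is $\theta_{N'}$, as $N'\unlhd\mlt(Q)$.

Suppose that $a\mathrel{\theta_N}b$ and $u\mathrel{\theta_N}v$. Apply Lemma \ref{Lm:Group} to the two words and to the abelian normal subgroup $N/N'$ of $\mlt(Q)/N'$. We obtain
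\begin{displaymath}
    L_{t(a,u)}\m L_{t(a,v)}\equiv L_{t(b,u)}\m L_{t(b,v)},\qquad
    R_{t(a,u)}\m R_{t(a,v)}\equiv R_{t(b,u)}\m R_{t(b,v)}\pmod{N'}.
\end{displaymath}
If both left-hand sides lie in $N'$, so do both right-hand sides. This is \eqref{Eq:TC} for $\beta=\theta_{N'}$.
\end{proof}

\begin{thm}\label{Th:Mlt}
A Moufang loop with a solvable multiplication group is congruence solvable.
\end{thm}
\begin{proof}
Let $G=\mlt(Q)$ and $G^{(n)}=1$. In the chain
\begin{displaymath}
    \top_Q=\theta_G\ge\theta_{G'}\ge\cdots\ge\theta_{G^{(n)}}=\bot_Q,
\end{displaymath}
each congruence is abelian over the next by Proposition \ref{Pr:Key}.
\end{proof}

\section{Moufang loops of odd order}\label{Sc:Odd}

\begin{prop}[Glauberman]\label{Pr:OddMlt}
If $Q$ is a Moufang loop of odd order, then $\mlt(Q)$ has odd order.
\end{prop}
\begin{proof}
There is no element $b$ of order two in $Q$, since $L_b$ would be an involution without fixed points. Hence each cyclic group $\langle x\rangle$ has odd order, and every element of $Q$ is a square.

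For $a\in Q$, define an involution $\tau_a$ of the set $Q\times\{1,-1\}$ by
\begin{displaymath}
    \tau_a(x,\varepsilon)=(a^\varepsilon x,-\varepsilon),
\end{displaymath}
and let $\Gamma=\langle\tau_a:a\in Q\rangle$. By \eqref{Eq:Bol}, $\tau_a\tau_b\tau_a=\tau_{ab\m a}$. Every conjugate of $\tau_1$ in $\Gamma$ is therefore some $\tau_b$. If it commutes with $\tau_1$, then $\tau_b=\tau_1\tau_b\tau_1=\tau_{b\m}$, so $b^2=1$ and $b=1$. By Theorem \ref{Th:Z}, $O(\Gamma)$ contains all commutators $\tau_1\tau_a\tau_1\tau_a=\tau_1\tau_{a^2}$. Since $\tau_1\tau_{a^2}$ acts on $Q\times\{1\}$ as $L_{a^2}$, the group $\mathcal L=\langle L_x:x\in Q\rangle$ is a homomorphic image of a subgroup of $O(\Gamma)$. Thus $|\mathcal L|$ is odd.

By \eqref{Eq:Inverse}, the group $\mathcal R=\langle R_x:x\in Q\rangle=J\mathcal LJ$ has odd order as well. It normalizes $\mathcal L$, because $R_xL_yR_x\m=L_x\m L_{xy}$ by \eqref{Eq:Words}. Hence $\mlt(Q)=\mathcal L\mathcal R$ has odd order.
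\end{proof}

\begin{thm}[Dr\'apal and Vojt\v{e}chovsk\'y]\label{Th:Odd}
Every Moufang loop $Q$ of odd order is congruence solvable.
\end{thm}
\begin{proof}
The group $\mlt(Q)$ is solvable by Proposition \ref{Pr:OddMlt} and Theorem \ref{Th:FT}. Apply Theorem \ref{Th:Mlt}.
\end{proof}

\section{Two further applications}\label{Sc:Further}

Let $\alpha_X$ be the congruence induced by a normal subloop $X$ of a Moufang loop $Q$. If a normal subgroup $N$ of $\mlt(Q)$ contains $L_x$ and $R_x$ for all $x\in X$, then $X$ lies in the $\theta_N$-class of $1$, and so $\alpha_X\le\theta_N$. We use this twice. In both cases $X$ is \emph{abelian}, by which we mean only that it is a commutative group.

\subsection{Finite Moufang loops}

The next theorem was proved in \cite{DV3} for loops of order coprime to three, also by finding a nilpotent normal subgroup of the multiplication group. See \cite{Gagola} for related work on the groups with triality of finite solvable Moufang loops.

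\begin{thm}\label{Th:Finite}
Every finite classically solvable Moufang loop is congruence solvable.
\end{thm}
\begin{proof}
Let $X$ be an abelian normal subloop of a finite Moufang loop $Q$. It suffices to find a chain of congruences from $\alpha_X$ down to $\bot_Q$, each abelian over the next. Indeed, we can then apply this to every factor $Q_i/Q_{i+1}\unlhd Q/Q_{i+1}$ of a classically solvable series and take preimages in $Q$.

For a coset $B$ of $X$, let $\Lambda_B=\langle L_uL_v\m:u,v\in B\rangle$. Put $M_x=L_xR_x$. By \eqref{Eq:Bol} and \eqref{Eq:Words},
\begin{displaymath}
    L_x(L_uL_v\m)L_x\m=L_{xux}L_{xvx}\m,\qquad M_x(L_uL_v\m)M_x\m=L_{xu}L_{xv}\m.
\end{displaymath}
Thus $L_x$ conjugates $\Lambda_B$ to $\Lambda_{xBx}$, and $M_x$ conjugates it to $\Lambda_{xB}$. The groups $\Lambda_B$ therefore form a conjugacy class of subgroups of $\mlt(Q)$, and they generate a normal subgroup $\Lambda$. If $uX=vX$ then $u(v\m Bv\m)u=B$, so $L_uL_v\m$ normalizes $\Lambda_B$. Hence $\Lambda_B\unlhd\Lambda$ for every $B$.

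The group $\Lambda_X$ is generated by the $L_x$ with $x\in X$. For $x,u,v\in X$, conjugation by $L_x$ sends $L_uL_v\m$ to $L_{x^2u}L_{x^2v}\m$. Since $X$ is a commutative group, these inner automorphisms of $\Lambda_X$ commute with one another. So $\Lambda_X$ is nilpotent, and so are its conjugates $\Lambda_B$.

By Fitting's Theorem, a product of finitely many nilpotent normal subgroups is nilpotent. Hence $\Lambda$ is nilpotent. As $J$ normalizes $\mlt(Q)$, the product $N=\Lambda\cdot J\Lambda J$ is also a nilpotent normal subgroup of $\mlt(Q)$. It contains $L_x$ and $R_x$ for all $x\in X$, so $\alpha_X\le\theta_N$. By Proposition \ref{Pr:Key}, the congruences $\alpha_X\cap\theta_{N^{(i)}}$ form the required chain.
\end{proof}

The proof of Theorem \ref{Th:Finite} uses neither Theorem \ref{Th:FT} nor Theorem \ref{Th:Z}. So Theorem \ref{Th:Odd} also follows by elementary means from its classical version \cite[Theorem 16]{GlaubermanII}.

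\subsection{Divisible Moufang loops}

A Moufang loop is \emph{$d$-divisible} if each of its elements is a $d$th power. Let $\inn(Q)$ be the stabilizer of $1$ in $\mlt(Q)$, and let $T_a=R_a\m L_a$. As in \cite{DV}, we start from the standard identities \cite[Chapter VII]{Bruck}
\begin{equation}\label{Eq:Inner}
    f(xyx)=f(x)f(y)f(x),\qquad a^{-3}T_a(x)\cdot T_a(y)=a^{-3}T_a(xy),
\end{equation}
valid for all $f\in\inn(Q)$ and $a,x,y\in Q$. Proposition \ref{Pr:Key} then replaces the calculation of an abelian extension carried out there.

\begin{thm}[{\cite[Theorem 4.3]{DV}}]\label{Th:Divisible}
If $X$ is a $2$-divisible abelian normal subloop of a $3$-divisible Moufang loop $Q$, then $\alpha_X$ is an abelian congruence.
\end{thm}
\begin{proof}
For $f\in\inn(Q)$ and $y,z\in X$ we have $f(z^2y)=f(zyz)=f(z)^2f(y)=f(z^2)f(y)$, so $f$ restricts to an automorphism of $X$. Every $u\in Q$ has the form $a^{-3}$. Hence \eqref{Eq:Inner} gives the first of the equalities
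\begin{displaymath}
    ux\cdot y=u\cdot xy,\qquad y\cdot xu=yx\cdot u\qquad(u\in Q,\ x,y\in X),
\end{displaymath}
and the second follows by taking inverses.

Let $N$ consist of all $g\in\mlt(Q)$ such that, for every $h\in\mlt(Q)$, the mapping $h\m gh$ restricts to a translation of the group $X$. This is a normal subgroup of $\mlt(Q)$. It is abelian, since $N'$ fixes each of the sets $h(X)$ pointwise and these sets cover $Q$.

Let $x,y\in X$ and $h\in\mlt(Q)$. Writing $h=L_uf$ with $f\in\inn(Q)$, we get
\begin{displaymath}
    h\m R_yh(x)=f\m\bigl(u\m(uf(x)\cdot y)\bigr)=f\m(f(x)y)=xf\m(y).
\end{displaymath}
So $R_y\in N$. Writing $h=R_uf$ instead gives $L_y\in N$. Thus $\alpha_X\le\theta_N$, and $\theta_N$ is abelian by Proposition \ref{Pr:Key}.
\end{proof}

In \cite[Corollary 4.4]{DV}, the assumption that $X$ is $2$-divisible is dropped for $6$-divisible $Q$. This is correct when $Q$ is finite, since $X$ then inherits $2$-divisibility from $Q$. The following example shows that it fails for infinite loops. We make no claim about the infinite case of \cite[Corollary 4.5]{DV}, which is derived from that corollary.

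\begin{example}
Let $s>0$ be a transcendental real number, let $S=\{s^q:q\in\mathbb Q\}$, and let $A$ be the subring of $\mathbb R$ generated by $S$. Define a product on $Q=S\times\mathbb R^2\times(\mathbb R/2A)$ by
\begin{displaymath}
    (a,v,w)(b,v',w')=(ab,\ v+av',\ bw+w'+\det(v,v')).
\end{displaymath}
Before reduction modulo $2A$, this is the product of the invertible Zorn vector matrices $\left(\begin{smallmatrix}a&(v,0)\\(0,0,w)&1\end{smallmatrix}\right)$, so $Q$ is a Moufang loop. It is $n$-divisible for every $n\ge1$, because $(a,v,w)^n=(a^n,cv,cw)$ with $c=1+a+\cdots+a^{n-1}>0$.

The subloop $X=\{1\}\times(A\times A)\times(\mathbb R/2A)$ is normal, being the preimage of a normal subgroup of $S\ltimes\mathbb R^2$. It is a group, and it is commutative since $\det(v,v')-\det(v',v)\in2A$ for $v,v'\in A\times A$. If $\alpha_X$ were abelian, then \eqref{Eq:TC} for the term $(u\cdot xy)\backslash(ux\cdot y)$ would give $ux\cdot y=u\cdot xy$ for all $u\in Q$ and $x,y\in X$. But for $u=(s,0,0)$, $x=(1,(1,0),0)$ and $y=(1,(0,1),0)$, the last coordinates of these two products are $s$ and $1$, and $s-1\notin2A$ since $s$ is transcendental.
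\end{example}

\end{document}
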